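\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Problem}[Thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Shapes of locally contractible compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{local contractibility, movability, shape, Whitehead Theorem, cell-like map}
\subjclass[2020]{55P55, 54C56, 54C55, 55Q07}

\begin{abstract}
We construct a continuum which has a basis of contractible open sets and trivial homotopy groups, but has nontrivial shape and is not movable. This answers in the negative the question, attributed to Borsuk, whether every locally contractible compactum is movable. It also shows that the Whitehead Theorem fails for locally contractible compacta. The example comes from a characterization: a space has the shape of a locally contractible compactum if and only if it has the shape of a compactum that can be cut, in an infinite sequence of steps, into closed sets of polyhedral shape. Every space homotopy dominated by a locally contractible compactum satisfies this condition. In particular, every Wall obstruction is realized in shape by a locally contractible compactum.
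\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A morphism of pro-homotopy may induce isomorphisms of all homotopy pro-groups and still fail to be invertible. The two classical remedies are finite dimension and movability. Dydak and Ruiz del Portal \cite{DR} explained the second in categorical terms: a weak equivalence with movable range is a strong epimorphism, and the range of a strong epimorphism defined on a CW complex is movable. One would therefore like to know which local properties of a space force it to be movable.

\begin{Def}\label{def:lc}
A space is {\bf locally contractible} if every neighborhood $U$ of every point contains a neighborhood of that point which is null-homotopic in $U$. It is {\bf strongly locally contractible} if it has a basis of contractible open sets.

A compactum is {\bf movable} if it is the limit of an inverse sequence of compact ANRs $X_n$ such that for each $n$ some bonding map $X_m\to X_n$ factors, up to homotopy, through $X_k\to X_n$ for every $k\ge n$.
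\end{Def}

Movability is a shape invariant (see \cite{B2}, \cite{MS}). Compact ANRs are movable, and so are $n$-dimensional $LC^{n-1}$ compacta \cite{Mar}. On the other hand, Keesling \cite{Ke} found a non-movable cell-like image of the Hilbert cube, and such an image is $LC^n$ for all $n$. Locally contractible compacta lie between these two classes, and Borsuk \cite{B1} showed that they need not be ANRs. The following question is usually attributed to him. We know of no answer in the literature.

\begin{Problem}\label{prob:borsuk}
Is every locally contractible compactum movable?
\end{Problem}

For a locally contractible continuum $X$, the map from the singular polytope $|\mathrm{Sing}\,X|$ to $X$ induces a weak equivalence in pro-homotopy. By \cite[Sections 4 and 7]{DR}, the pointed form of \ref{prob:borsuk} asks whether this morphism is always a strong epimorphism. The test case is that of the Whitehead Theorem.

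\begin{Problem}\label{prob:whitehead}
Must a locally contractible continuum with trivial homotopy groups be contractible, or at least have trivial shape?
\end{Problem}

Karimov and Repov\v s \cite{KR} gave a noncontractible Peano continuum with trivial homotopy groups which is homologically locally connected. Recently Mair \cite[Section 2.1]{Mai} asked whether the shape of the $\infty$-topos of sheaves on a strongly locally contractible space always agrees with its singular homotopy type. A single example answers this question and both problems above.

\begin{Thm}\label{thm:A}
There is a metrizable continuum $X$ with the following properties:

a. $X$ is strongly locally contractible.

b. All homotopy groups of $X$ are trivial.

c. $X$ has nontrivial shape and is not movable.

d. $X$ admits a cell-like map onto the Hilbert cube.
\end{Thm}

We obtain $X$ from a description of all shapes of locally contractible compacta. For $LC^n$ continua such a description was given by Ferry \cite{F1} in terms of homotopy pro-groups. Those groups do not decide the matter for local contractibility (see \ref{ex:sq}), and our condition is geometric.

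\begin{Def}\label{def:hier}
A compactum has {\bf polyhedral shape} if it is empty or has the shape of a compact polyhedron. A {\bf polyhedral hierarchy} on a compactum $A$ is a sequence of finite closed covers $\{M_i\}_{i\in I_n}$, $n\ge1$, with the following property. Whenever one chooses at least two indices from each of $I_1,\dots,I_{n-1}$ and exactly one from $I_n$, the intersection of the corresponding sets has polyhedral shape.
\end{Def}

The covers are not required to be fine. For instance, a compactum that can be desuspended infinitely often has a polyhedral hierarchy, made of pairs of cones.

\begin{Thm}\label{thm:B}
For a topological space $W$ the following conditions are equivalent:

1. $W$ has the shape of a strongly locally contractible compactum.

2. $W$ has the shape of a locally contractible compactum.

3. $W$ has the shape of a space homotopy dominated by a locally contractible compactum.

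4. $W$ has the shape of a compactum with a polyhedral hierarchy.
\end{Thm}

The shape realized in \ref{thm:A} is a known one. It is that of the compactum built from the periodic map of Adams \cite{A} in the manner of Kahn \cite{Ka}, which Taylor \cite{T} used to construct a cell-like map that is not a shape equivalence. The new point is that it can be realized with local contractibility. Our main tool is an infinite version of the blow-up of a cover over its nerve (see \cite{Se}), in which all later nerve coordinates are forgotten as soon as one of them reaches a vertex. The proof of 3)$\implies$4) also uses an Eilenberg swindle, in the spirit of Mather \cite{Mat} and Ferry \cite{F2}.

Section 2 collects the known results that we need, and Section 3 introduces infinite nerves. In Section 4 we prove 4)$\implies$1), and in Section 5 we deduce \ref{thm:A}. Section 6 shows that infinite nerves dominate all locally contractible compacta. Sections 7 and 8 complete the proof of \ref{thm:B} and apply it to the Wall obstruction.

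\section{Review of shape theory}

Compacta are metrizable, $Q$ is the Hilbert cube, and $[X,Y]$ is the set of free homotopy classes. Two spaces $X$ and $X'$ have the same shape if the functors $[X,-]$ and $[X',-]$ on the homotopy category of CW complexes are isomorphic. A map inducing such an isomorphism is a {\bf shape equivalence}. Between spaces of CW homotopy type it is a homotopy equivalence. For these facts and the next one see \cite{MS}.

\begin{Prop}\label{prop:cont}
If $X$ is the limit of an inverse sequence of compacta $X_n$, then $[X,Y]$ is the direct limit of the sets $[X_n,Y]$ for every CW complex $Y$. Hence an inverse limit of shape equivalences of compacta is a shape equivalence.
\end{Prop}

\begin{Prop}[\cite{KS}]\label{prop:ks}
For a locally contractible continuum $X$, the natural homomorphisms from the homotopy groups $\pi_k(X,x)$ to the shape groups $\check\pi_k(X,x)$ are isomorphisms.
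\end{Prop}

We write $D(Z^-\leftarrow Z^0\to Z^+)$ for the double mapping cylinder $Z^-\cup Z^0\times[0,1]\cup Z^+$. A homotopy commutative morphism between two such diagrams induces a map of double mapping cylinders. The {\bf gluing lemma} says that this map is a homotopy equivalence if the three given maps are. The same holds for strictly commutative morphisms of push-outs along closed cofibrations.

We use Chapman's Complement Theorem \cite{C}: two $Z$-sets in $Q$ have the same shape if and only if their complements are homeomorphic. We also use that removing a $Z$-set from an ANR does not change its homotopy type, and that $Q$-manifolds are strongly locally contractible ANRs.

\begin{Lem}\label{lem:chapman}
A nonempty $Z$-set $M\subset Q$ of polyhedral shape has arbitrarily small compact neighborhoods $N$ such that $N$ is a $Q$-manifold and the inclusion $M\to N$ is a shape equivalence.
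\end{Lem}

\begin{proof}
Let $P\subset(-1,1)^k$ be a compact polyhedron with the shape of $M$, and regard it as the $Z$-set $P\times\{0\}$ in $Q=[-1,1]^k\times Q$. Take regular neighborhoods $R_j$ shrinking to $P$ and put $L_j=R_j\times[-1/j,1/j]^j\times Q$. These $Q$-manifold neighborhoods decrease to $P$, and the inclusions between them are homotopy equivalences.

Choose a homeomorphism $h:Q\setminus P\to Q\setminus M$ and put $N_j=M\cup h(L_j\setminus P)$. The $N_j$ are compact $Q$-manifold neighborhoods decreasing to $M$. The inclusions $L_j\setminus P\to L_j$ and $N_j\setminus M\to N_j$ are homotopy equivalences, so the inclusions $N_{j+1}\to N_j$ are too. Apply \ref{prop:cont}.
\end{proof}

\section{Infinite nerves}

Fix disjoint nonempty finite sets $I_1,I_2,\dots$, and let $\Delta_k$ be the simplex with vertex set $I_k$. A point $\nu\in\Delta_k$ has barycentric coordinates $\nu(i)$ and support $\supp\nu=\{i\mid\nu(i)>0\}$.

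\begin{Def}\label{def:J}
Identify two sequences in $\prod_k\Delta_k$ if, for some $k$, they agree in the first $k$ places and their $k$-th term is a vertex. The quotient is denoted by $J$. A point of $J$ is {\bf stopped} if one of its terms is a vertex. The same identification on $\Delta_1\times\dots\times\Delta_n$ defines $J_n$.
\end{Def}

Put $w_k(\mu)=\prod_{l<k}(1-\max_i\mu_l(i))$. The continuous map
\begin{equation}\label{eq:emb}
\mu\mapsto\big(w_k(\mu)\,\mu_k\big)_{k\ge1}
\end{equation}
identifies exactly the sequences identified in \ref{def:J}. Thus $J$ is a compactum, and it is the limit of the $J_n$ under truncation.

A {\bf cell} of length $n$ is a sequence $\sigma=(\sigma_1,\dots,\sigma_n)$ of nonempty subsets $\sigma_k\subset I_k$ such that $|\sigma_k|\ge2$ for $k<n$. It is {\bf terminal} if $|\sigma_n|=1$. We write $\tau\le\sigma$ if $\tau$ is no longer than $\sigma$ and $\tau_k\subset\sigma_k$ whenever $\tau_k$ is defined. Let $\Sigma_n$ consist of all cells of length $n$ and all shorter terminal cells.

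For $\mu$ in $J$ or $J_n$, let $[\mu]_n\in\Sigma_n$ be the sequence of supports of $\mu_1,\dots,\mu_n$, cut off after the first vertex if there is one. Notice that $[\mu]_n\le[\mu]_{n+1}$, and that
\begin{equation}\label{eq:shrink}
\supp\mu'_k\subset\supp\mu_k\ \text{ for all }k\quad\implies\quad[\mu']_n\le[\mu]_n .
\end{equation}
The space $J_n$ is a finite CW complex with open cells $e_\sigma=\{\mu\mid[\mu]_n=\sigma\}$, $\sigma\in\Sigma_n$. The characteristic map of $e_\sigma$ is defined on the product $D_\sigma$ of the faces spanned by the $\sigma_k$, and it sends $\partial D_\sigma$ into the cells $e_\tau$ with $\tau<\sigma$.

Suppose $C_\sigma$, $\sigma\in\Sigma_n$, are closed subsets of a compactum $Z$, with $C_\sigma\subset C_\tau$ whenever $\tau\le\sigma$. Put
$$J_n(C)=\{(z,\mu)\in Z\times J_n\mid z\in C_{[\mu]_n}\}.$$
This compactum is built by successively attaching the spaces $C_\sigma\times D_\sigma$ along $C_\sigma\times\partial D_\sigma$. Repeated use of the gluing lemma gives the following.

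\begin{Lem}\label{lem:glue}
If $C$ and $C'$ are two such families and each $C_\sigma$ is included in $C'_\sigma$ by a homotopy equivalence, then $J_n(C)\to J_n(C')$ is a homotopy equivalence.
\end{Lem}

Now let $\{M_i\}_{i\in I_k}$, $k\ge1$, be closed covers of a compactum $A$. For a cell $\sigma$, let $M_\sigma$ be the intersection of all $M_i$ with $i\in\bigcup_k\sigma_k$. The covers form a polyhedral hierarchy exactly when $M_\sigma$ has polyhedral shape for every terminal $\sigma$.

\begin{Def}\label{def:nerve}
The {\bf infinite nerve} of the sequence of covers is the compactum
$$J_A=\{\mu\in J\mid M_{[\mu]_n}\ne\emptyset\text{ for all }n\}.$$
\end{Def}

By \eqref{eq:shrink}, shrinking supports does not lead out of $J_A$.

\begin{Lem}\label{lem:blowup}
The projection $J_n(M)\to A$ is a shape equivalence.
\end{Lem}

\begin{proof}
Special Case: the interiors of the members of each cover cover $A$. Choose subordinate partitions of unity $\nu_k:A\to\Delta_k$. Then $a\mapsto(a,\nu_1(a),\dots,\nu_n(a))$ is a section of the projection. For $1\le k\le n$ consider the homotopy
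$$(a,\mu,s)\mapsto\big(a,\ \mu_1,\dots,\mu_{k-1},\ (1-s)\mu_k+s\nu_k(a),\ \nu_{k+1}(a),\dots,\nu_n(a)\big).$$
It respects the identifications and stays in $J_n(M)$. Performed in the order $k=n,n-1,\dots,1$, these homotopies deform $J_n(M)$ onto the section.

General Case. Let $M^j_i$ be the closed $1/j$-neighborhood of $M_i$ in $A$. Then $J_n(M)$ is the intersection of the decreasing sequence $J_n(M^j)$. Apply the Special Case and \ref{prop:cont}.
\end{proof}

\section{Polyhedral hierarchies and local contractibility}

\begin{Thm}\label{thm:real}
A compactum $A$ with a polyhedral hierarchy has the shape of a strongly locally contractible compactum $X$.

Moreover, there is a map $X\to J$ with the following fibers. Over a stopped point with terminal cell $\sigma$, the fiber has the shape of $M_\sigma$. Over any other point $\mu$, it is $\bigcap_nM_{[\mu]_n}$.
\end{Thm}

\begin{proof}
Embed $A$ in $Q$ as a $Z$-set. For each $n$ and each cell $\sigma$ of length at most $n$, choose a compact set $N^n_\sigma\subset Q$ so that:

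1. $N^n_\sigma$ is a neighborhood of $M_\sigma$ lying within distance $1/n$ of it, and it is empty if $M_\sigma$ is empty.

2. $N^n_\sigma\subset N^m_\tau$ whenever $m\le n$, $\tau\le\sigma$, and both sets are defined.

3. If $\sigma$ is terminal, then $N^n_\sigma$ is a $Q$-manifold and $M_\sigma\to N^n_\sigma$ is a shape equivalence.

This is done by induction on $n$ and, for fixed $n$, along the order of cells. Each new set has to lie in finitely many given neighborhoods of $M_\sigma$, and \ref{lem:chapman} provides 3.

For $\sigma$ of length $m$ put $N_\sigma=N^m_\sigma$. By 2, $N_\sigma\subset N_\tau$ if $\tau\le\sigma$. Truncation makes $J_n(N)$ and $J_n(N^n)$ into inverse sequences. Define
$$X=\varprojlim J_n(N)=\{(q,\mu)\in Q\times J\mid q\in N_{[\mu]_n}\text{ for all }n\}.$$
By 1 and 3, the projection $X\to J$ has the stated fibers.

{\it Step 1. $X$ has the shape of $A$.} Let $\sigma\in\Sigma_n$. If $\sigma$ has length $n$, then $N^n_\sigma=N_\sigma$. Otherwise $\sigma$ is terminal, and by 3 the inclusion $N^n_\sigma\to N_\sigma$ is a shape equivalence of ANRs, hence a homotopy equivalence. By \ref{lem:glue}, $J_n(N^n)\to J_n(N)$ is a homotopy equivalence. So the inclusion of $X'=\varprojlim J_n(N^n)$ in $X$ is a shape equivalence.

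By 1, a point $(q,\mu)$ lies in $X'$ if and only if $q\in M_{[\mu]_n}$ for all $n$. Thus $X'=\varprojlim J_n(M)$, and $X'\to A$ is a shape equivalence by \ref{lem:blowup} and \ref{prop:cont}.

{\it Step 2. $X$ is strongly locally contractible.} Let $(q,\mu)\in X$. If $\mu$ is stopped, let $n$ be the place of its first vertex. Otherwise let $n$ be any positive integer. Pick $i\in\supp\mu_n$ and consider the terminal cell
$$\sigma=(\supp\mu_1,\dots,\supp\mu_{n-1},\{i\}).$$
Since $\sigma\le[\mu]_n$, we have $q\in N_\sigma$. Choose a contractible neighborhood $O$ of $q$ which is open in the $Q$-manifold $N_\sigma$. For $k<n$ choose a convex open neighborhood $B_k$ of $\mu_k$ in $\Delta_k$, all of whose points have support containing $\supp\mu_k$. In particular $B_k$ contains no vertex. Let $0<c<\mu_n(i)$.

The conditions
$$\mu'_k\in B_k\ \ (k<n),\qquad \mu'_n(i)>c$$
define an open subset of $J$. If $(q',\mu')\in X$ satisfies them, then $\sigma\le[\mu']_n$, so $q'\in N_\sigma$. Therefore the set $V$ of those points $(q',\mu')\in X$ which satisfy the conditions and have $q'\in O$ is an open neighborhood of $(q,\mu)$.

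The set $V$ can be made arbitrarily small. Indeed, take $O$ and the $B_k$ small, and use the coordinates \eqref{eq:emb}. If $\mu$ is stopped, take $c$ close to $1$, so that $w_k(\mu')$ is small for all $k>n$. If $\mu$ is not stopped, take $n$ large.

Keeping $q'$ fixed, move $\mu'_n$ linearly to the vertex $i$. Then move each $\mu'_k$, $k<n$, linearly to $\mu_k$. These motions respect the identifications, and no support grows. By \eqref{eq:shrink} they stay in $X$, and hence in $V$. They form a deformation retraction of $V$ onto $O\times\{(\mu_1,\dots,\mu_{n-1},i)\}$. So $V$ is contractible.
\end{proof}

\begin{Cor}\label{cor:two}
Suppose $A_0\supset A_1\supset\cdots$ are nonempty compacta such that, for each $n\ge1$,
$$A_{n-1}=A_n^-\cup A_n^+,\qquad A_n=A_n^-\cap A_n^+,$$
where $A_n^-$ and $A_n^+$ are closed and contractible. Then $A_0$ has the shape of a strongly locally contractible compactum which admits a cell-like map onto $Q$.
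\end{Cor}

\begin{proof}
Fix a metric $d$ on $A_0$. As the $n$-th cover take the two sets
$$M_n^\pm=\{a\in A_0\mid d(a,A_n^\pm)=d(a,A_{n-1})\}.$$
They are closed, they cover $A_0$, and $M_n^\pm\cap A_{n-1}=A_n^\pm$. By induction, $M_\sigma=A_n^\pm$ for the two terminal cells of length $n$, and $M_\sigma=A_n$ for the non-terminal one. So \ref{thm:real} applies.

The fibers of $X\to J$ have the shape of a point or are equal to $\bigcap_nA_n$. The latter set has trivial shape too, because each inclusion $A_n\to A_{n-1}$ is null-homotopic. Finally, identify each $\Delta_n$ with $[-1,1]$. The formula $x_n=\mu_n\prod_{k<n}(1-|\mu_k|)$ is a homeomorphism of $J$ onto $\{x\in\R^\omega\mid\sum|x_n|\le1\}$. This infinite-dimensional compact convex set is homeomorphic to $Q$ by Keller's theorem.
\end{proof}

\section{Movability and the Whitehead Theorem}

Let $S$ denote unreduced suspension and let $p$ be an odd prime. Adams \cite[Theorem 1.7]{A} proved that there are a simply connected Moore complex $Y=S^{2q-1}\cup_pe^{2q}$, an even number $d>0$, and a map $\alpha:S^dY\to Y$ which induces an isomorphism on reduced complex $K$-theory $\widetilde K(Y)=\Z/p$. Consequently all composites in the sequence
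\begin{equation}\label{eq:kahn}
Y\xleftarrow{\ \alpha\ }S^dY\xleftarrow{\ S^d\alpha\ }S^{2d}Y\longleftarrow\cdots
\end{equation}
are essential. Let $T$ be its inverse limit.

\begin{proof}[Proof of \ref{thm:A}]
Suspension commutes with inverse limits of nonempty compacta, so $T$ is homeomorphic to $S^dT$. Hence each of the spaces $T,ST,\dots,S^{d-1}T$ is the union of two cones which meet in a copy of a space from the same list. By \ref{cor:two}, there is a compactum $X$ with the shape of $T$ which satisfies a) and d). It is connected because $T$ is, and path connected by a).

The connectivity of the terms of \eqref{eq:kahn} tends to infinity. So in any ANR-sequence with limit $X$, sufficiently long bonding maps factor up to homotopy through $k$-connected complexes, for any given $k$. Thus all shape groups of $X$ vanish, and \ref{prop:ks} gives b).

By \ref{prop:cont} the projection $T\to Y$ is essential, so $X$ has nontrivial shape. If $X$ were movable, then \eqref{eq:kahn} would be movable, and some composite $S^{md}Y\to Y$ would factor up to homotopy through $S^{kd}Y$ for all $k$. For large $k$ every map $S^{md}Y\to S^{kd}Y$ is null-homotopic. This contradiction proves c).
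\end{proof}

The map in d) is thus a cell-like map between strongly locally contractible compacta which is not a shape equivalence. The next corollary answers the question in \cite{Mai}.

\begin{Cor}\label{cor:topos}
There is a strongly locally contractible compactum $X$ such that the shape of the $\infty$-topos of sheaves on $X$ is not the homotopy type of $\mathrm{Sing}\,X$.
\end{Cor}

\begin{proof}
Take $X$ and $Y$ as above. By \cite[Theorem 7.1.0.1]{L}, the set of homotopy classes of maps from the shape of this $\infty$-topos to $Y$ is $[X,Y]$, which has more than one element. But $\mathrm{Sing}\,X$ is contractible.
\end{proof}

\section{Domination by infinite nerves}

A finite nerve dominates a compact ANR. For locally contractible compacta the same role is played by infinite nerves.

\begin{Thm}\label{thm:dom}
Every locally contractible compactum $A$ is homotopy dominated by the infinite nerve of a sequence of closed covers of $A$.
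\end{Thm}

\begin{proof}
We choose numbers $\varepsilon_k>0$ and covers by induction. Given $\varepsilon_k$, local contractibility provides:

1. a finite closed cover $\{M_i\}_{i\in I_k}$ by sets of diameter less than $1/k$ whose interiors cover $A$;

2. compact sets $O_i$ and a number $\delta_k>0$ such that $O_i$ contains the $\delta_k$-neighborhood of $M_i$;

3. homotopies $h_i:O_i\times[0,1]\to A$ from the inclusion to a constant map, which move points less than $\varepsilon_k$.

For $\nu\in\Delta_k$, $s\in[0,1]$ and $x\in\bigcap_{i\in\supp\nu}O_i$ put
$$c_k^{\nu,s}(x)=\begin{cases}h_i\big(x,\,s(2\nu(i)-1)\big)&\text{if }\nu(i)\ge1/2,\\ x&\text{if }\nu(i)\le1/2\text{ for all }i.\end{cases}$$
This is continuous in $(x,\nu,s)$ on a compact domain. So is the composite
$$R_n(x,\mu,s)=c_1^{\mu_1,s}\circ\dots\circ c_n^{\mu_n,s}(x),$$
considered wherever it is defined. Choose $\varepsilon_{n+1}$ so that $\varepsilon_{n+1}<2^{k-n-1}\delta_k$ for all $k\le n$, and so that changing $x$ by at most $\varepsilon_{n+1}$ within the domain of $R_n$ changes $R_n$ by less than $2^{-n}$.

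Let $\widehat A\subset A\times\prod_k\Delta_k$ be the compact set of pairs $(a,\mu)$ with $a\in M_i$ for all $i\in\bigcup_k\supp\mu_k$. Since $\sum_{l>k}\varepsilon_l<\delta_k$, every $R_n$ is defined on $\widehat A\times[0,1]$. There the $R_n$ converge uniformly to a map $R$, and $R(a,\mu,0)=a$.

If $\mu_k$ is a vertex, then $c_k^{\mu_k,1}$ is constant, so $R(a,\mu,1)$ depends only on $\mu_1,\dots,\mu_k$. If no $\mu_k$ is a vertex, then $a$ is determined by $\mu$, by 1. Hence $R(-,-,1)$ factors through the closed surjection $\widehat A\to J_A$ and defines a map $r:J_A\to A$. Partitions of unity $\nu_k$ subordinate to the covers define a map $u:A\to J_A$. The homotopy $R(a,(\nu_k(a))_k,s)$ joins the identity to $r\circ u$.
\end{proof}

This yields a restriction on the cohomology of locally contractible compacta. For a mod $2$ \v Cech cohomology class $x$ of degree $d$, put $Sq_kx=Sq^{d-k}x$.

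\begin{Cor}\label{cor:sq}
Suppose $X$ is a compactum shape dominated by a locally contractible compactum, and let $k\ge0$. There is a number $N$ such that $(Sq_k)^N$ vanishes on $\check H^d(X;\Z/2)$ for all large $d$.
\end{Cor}

\begin{proof}
By \ref{thm:dom} we may assume $X=J_A$. Let $n=k+1$ and project $X$ to $J_n$. The terminal cells of $J_n$ form a subcomplex over which the projection is injective, so its preimage $F_0$ is finite-dimensional. Adding the preimages of the other cells one at a time gives closed sets $F_0\subset\dots\subset F_N=X$.

Each difference $F_j\setminus F_{j-1}$ is the product of a compactum and an open cell of dimension at least $n$. Thus $F_j/F_{j-1}$ is an $n$-fold reduced suspension, and $Sq_k$ vanishes on its reduced cohomology. Consequently, if $x$ vanishes on $F_{j-1}$, then $Sq_kx$ vanishes on $F_j$. Classes of degree greater than $\dim F_0$ vanish on $F_0$.
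\end{proof}

\begin{Ex}\label{ex:sq}
Let $X$ be the suspension of the shrinking wedge of the complexes $\R P^{4^m}/\R P^{2^m-1}$, $m\ge2$. It is movable, it has stable homotopy pro-groups, and it is a union of two cones. However, $(Sq_1)^m$ is nonzero on a class of degree $2^m+1$, because $Sq_1$ on a suspension is the suspension of the cup square. So $X$ is not shape dominated by any locally contractible compactum.
\end{Ex}

\section{Tame compacta}

To pass from domination to equivalence we need a class of compacta with polyhedral hierarchies which is closed under suitable gluings and limits.

\begin{Def}\label{def:pl}
A {\bf PL structure} on a compactum $Z$ is a set of continuous real functions, called {\bf admissible}, which separates points and contains $\phi(f_1,\dots,f_m)$ whenever it contains $f_1,\dots,f_m$ and $\phi:\R^m\to\R$ is piecewise linear. A map into $\R^m$ is admissible if its coordinates are. A map between compacta with PL structures is admissible if it pulls admissible functions back to admissible functions.

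An admissible map $f:Z\to\R^m$ is {\bf tame} if for every $z\in Z$ there is an admissible $g\ge0$ with $g(z)>1$ such that $\{g\ge1\}$ has an $f$-preserving deformation retraction onto a compact polyhedron on which $f$ is piecewise linear. We call $Z$ tame if all admissible maps $Z\to\R^m$ are tame.
\end{Def}

Admissible functions are uniformly dense, by the lattice form of the Stone--Weierstrass Theorem. Hence for any finite open cover $\{U_i\}$ there are admissible $f_i\ge0$ with closed supports in $U_i$ and with $\sum f_i\ge1$. The successive differences of the functions $\min(1,f_1+\dots+f_i)$ then form an admissible partition of unity with closed supports in the $U_i$.

\begin{Lem}\label{lem:tamehier}
A tame compactum has a polyhedral hierarchy.
\end{Lem}

\begin{proof}
Suppose the first $n-1$ covers consist of sets $M_j=\{g_j\ge1\}$ with $g_j$ admissible. Let $f$ be the tuple of all these $g_j$. By compactness, finitely many of the sets $\{g\ge1\}$ given by the tameness of $f$ cover $Z$. Take them as the $n$-th cover. The intersection of such a set with any of the earlier $M_j$'s deformation retracts onto a compact polyhedron.
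\end{proof}

Give an infinite nerve the PL structure generated by the {\bf basic functions}
$$b(\mu)=\min\big(b_1(\mu_1),\dots,b_k(\mu_k)\big).$$
Here each $b_l:\Delta_l\to[0,\infty)$ is piecewise linear and constant near each vertex, and for $l<k$ it vanishes near each vertex. These functions are well defined on $J$ and separate its points.

\begin{Lem}\label{lem:nervetame}
Every infinite nerve $J_A$ is tame. Every map to $J_A$ from a compactum $Z$ with a PL structure is homotopic to an admissible map.
\end{Lem}

\begin{proof}
Let $f$ be a piecewise linear function of finitely many basic functions, and let $\mu\in J_A$. If $\mu$ is stopped, let $n$ be the place of its first vertex. Otherwise take $n$ larger than the lengths of the basic functions involved. Pick $i\in\supp\mu_n$ and $0<c<\mu_n(i)$, with $c$ close to $1$ in the stopped case. There is a basic function $b$ with $b(\mu)>1$ and
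$$\{b\ge1\}=\{\mu'\in J_A\mid\mu'_k\in B_k\text{ for }k<n,\ \mu'_n(i)\ge c\},$$
where $B_k$ is a closed polyhedral neighborhood of $\mu_k$ containing no vertex. On this set $f$ is a piecewise linear function of $\mu'_1,\dots,\mu'_{n-1}$ alone. Moving $\mu'_n$ linearly to $i$ retracts the set onto a subpolyhedron of $\prod_{k<n}\Delta_k$. So $f$ is tame.

Now let $\mu:Z\to J_A$ be any map. Its $k$-th term $\mu_k$ is defined and continuous on the open set $Z_k$ where no earlier term is a vertex. We construct compact sets $C_k\subset Z_k$ and admissible maps $\nu_k:Z\to\Delta_k$, starting with $C_1=Z$. Let $\nu_k$ be an admissible partition of unity with closed supports in the open sets
$$\{z\in Z_k\mid\mu_k(z)(i)>0\}\cup(Z\setminus C_k),\qquad i\in I_k .$$
Let $C_{k+1}$ consist of the points of $C_k$ which lie in at least two of these supports. Then $C_{k+1}\subset Z_{k+1}$. On $C_k$ we have $\supp\nu_k\subset\supp\mu_k$, and off $C_k$ one of $\nu_1,\dots,\nu_{k-1}$ is a vertex. Therefore
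$$\big(\nu_1,\dots,\nu_{k-1},\ (1-s)\mu_k+s\nu_k,\ \mu_{k+1},\mu_{k+2},\dots\big)$$
is a well-defined homotopy in $J_A$. It is continuous, because each coordinate in \eqref{eq:emb} has weight zero where the corresponding term is undefined. The $k$-th homotopy does not change the first $k-1$ coordinates. So the infinite concatenation of these homotopies converges, and it joins $\mu$ to the admissible map $(\nu_k)_k$.
\end{proof}

Consider next $D=D(Z^-\leftarrow Z^0\to Z^+)$, where the two maps are admissible. Let $t:D\to[0,1]$ be the cylinder coordinate, and let
$$\rho^-:\{t<1\}\to Z^-,\qquad\rho^0:\{0<t<1\}\to Z^0,\qquad\rho^+:\{t>0\}\to Z^+$$
be the projections. Give $D$ the PL structure generated by the functions
\begin{equation}\label{eq:gen}
\min\big(g\circ\rho^\epsilon,\ \psi(t)\big),\qquad\epsilon\in\{-,0,+\}.
\end{equation}
Here $g\ge0$ is admissible on $Z^\epsilon$. The function $\psi\ge0$ is piecewise linear, constant near $0$ and near $1$, and zero near each endpoint over which $\rho^\epsilon$ is undefined. These functions separate points.

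An admissible map $f:D\to\R^m$ is admissible on $Z^\pm$. On the cylinder it has the form $\phi(t,f')$, with $\phi$ piecewise linear and $f'$ admissible on $Z^0$, and it is independent of $t$ near the ends. Conversely, a function which is admissible on $Z^\pm$ and independent of $t$ on the whole cylinder is admissible. Indeed, after scaling its values into $[0,1]$, it is the maximum of two functions \eqref{eq:gen}.

\begin{Lem}\label{lem:cyl}
Suppose $Z^-$ and $Z^+$ are tame. An admissible map $f:D\to\R^m$ is tame if, on the cylinder, either $f$ is independent of $t$, or $f=\phi(t,f')$ with $f'$ tame. In particular, $D$ is tame if $Z^0$ is also tame.
\end{Lem}

\begin{proof}
Suppose $f$ is independent of $t$ on $[0,c]$, where $c<1$, and let $z$ be a point with $t(z)<c$. Take $g$ as in \ref{def:pl} for $f|Z^-$ and the point $\rho^-(z)$. Take $\psi$ with $\{\psi\ge1\}=[0,c]$ and $\psi>1$ on $[0,c)$. The set where $\min(g\circ\rho^-,\psi(t))\ge1$ slides along the cylinder onto $\{g\ge1\}\subset Z^-$, and the slide preserves $f$. The other end is treated in the same way. This settles the first alternative, and the points near the ends in the second.

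For a point with $0<t(z)<1$ in the second alternative, take $g$ for $f'$ and the point $\rho^0(z)$. Use $\min(g\circ\rho^0,\psi(t))$, where $\{\psi\ge1\}$ is a short interval around $t(z)$. The resulting set is the product of $\{g\ge1\}$ and that interval.
\end{proof}

We shall iterate the following operation. Suppose that for each $n\ge0$ we are given tame compacta $P_n$ and admissible maps $\alpha_n^\pm:P_{n+1}\to P_n$. Put
$$K_n=D\big(P_n\xleftarrow{\alpha_n^-}P_{n+1}\xrightarrow{\alpha_n^+}P_n\big),$$
and suppose we are also given admissible maps $\beta_n:K_n\to P_n$. The halves $K_n^-=\{t\le1/2\}$ and $K_n^+=\{t\ge1/2\}$ of $K_n$ meet in $P_{n+1}$. They are tame with the restricted structures. To see this, adjoin to a given $f$ an admissible function of $t$ that cuts out the half, and apply \ref{lem:cyl}.

For a space $Y$ with a map to $P_{n+1}$ put
$$\Phi_n(Y)=D(K_n^-\leftarrow Y\to K_n^+).$$
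Collapsing the cylinder gives a map $\Phi_n(Y)\to K_n$, and composing with $\beta_n$ makes $\Phi_n(Y)$ a space over $P_n$. So $\Phi_n$ is a functor from spaces over $P_{n+1}$ to spaces over $P_n$. It preserves those maps which are homotopy equivalences of the underlying spaces. It also preserves admissibility of maps, including the map to the base. The maps $\Phi_m(P_{m+1})\to P_m$ make
\begin{equation}\label{eq:tower}
P_n\longleftarrow\Phi_n(P_{n+1})\longleftarrow\Phi_n\Phi_{n+1}(P_{n+2})\longleftarrow\cdots
\end{equation}
an inverse sequence with admissible bonding maps. Let $E_n$ be its limit, with the PL structure consisting of all functions pulled back from its terms.

\begin{Lem}\label{lem:limit}
Each $E_n$ is tame.
\end{Lem}

\begin{proof}
We have $E_n=\Phi_n(E_{n+1})$, and by \eqref{eq:gen} the two PL structures on this space agree. Let $f$ be pulled back from the $j$-th term of \eqref{eq:tower}. We show that $f$ is tame by induction on $j\ge0$, for all $n$ at once. If $j=0$, then $f$ factors through $K_n$, so it is independent of $t$. If $j>0$, then $f=\phi(t,f')$ on the cylinder, where $f'$ is pulled back from the $(j-1)$-st term of the sequence for $E_{n+1}$. In both cases \ref{lem:cyl} applies.
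\end{proof}

\section{Dominated spaces and the Wall obstruction}

\begin{Lem}\label{lem:swindle}
Suppose a space $W$ is homotopy dominated by a locally contractible compactum $P$. Then there is a space $W'$, also homotopy dominated by a locally contractible compactum, with maps $a^\pm:W'\to P$ such that $D(P\xleftarrow{a^-}W'\xrightarrow{a^+}P)$ is homotopy equivalent to $W$.
\end{Lem}

\begin{proof}
Let $u:W\to P$ and $r:P\to W$ satisfy $ru\simeq id$, and put $W'=D(P\xleftarrow{u}W\xrightarrow{u}P)$. The maps $u$ and $r$ induce
$$W'\to D(P\xleftarrow{ur}P\xrightarrow{ur}P)\to W',$$
and the composite is a homotopy equivalence by the gluing lemma. So the middle space dominates $W'$. It is a locally contractible compactum: its cylinder is locally a product, and each point of an end has arbitrarily small neighborhoods which deformation retract into that end.

The remaining claim depends only on homotopy types. Replacing $P$ by the mapping cylinder of $u$, we may assume that $W\subset P$ is a closed cofibration and that $r$ is a retraction. We may then replace $W'$ by the union of two copies $P'$ and $P''$ of $P$ along $W$. Let $a^-$ be the identity on $P'$ and $r$ on $P''$, and let $a^+$ be $r$ on $P'$ and the identity on $P''$. Then $D(P\leftarrow W'\to P)$ is the union of
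$$D(P\xleftarrow{id}P'\xrightarrow{r}W)\qquad\text{and}\qquad D(W\xleftarrow{r}P''\xrightarrow{id}P).$$
These two mapping cylinders meet in $W\times[0,1]$, whose inclusion into each of them is a cofibration and a homotopy equivalence. So their union is homotopy equivalent to $W$.
\end{proof}

\begin{Thm}\label{thm:conv}
A space $W$ homotopy dominated by a locally contractible compactum has the shape of a tame compactum.
\end{Thm}

\begin{proof}
Infinite nerves are locally contractible, by the argument of Step 2 in \ref{thm:real} with the coordinate $q$ omitted. So \ref{thm:dom} and \ref{lem:swindle} can be applied alternately. They give spaces $W_n$ with $W_0\simeq W$, infinite nerves $P_n$, and maps
$$u_n:W_n\to P_n,\qquad r_n:P_n\to W_n,\qquad a_n^\pm:W_{n+1}\to P_n,$$
such that $r_nu_n\simeq id$ and
$$D_n:=D\big(P_n\xleftarrow{a_n^-}W_{n+1}\xrightarrow{a_n^+}P_n\big)\simeq W_n .$$
Changing each $W_n$ within its homotopy type, we may assume that $u_n$ is a Hurewicz fibration.

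By \ref{lem:nervetame} there are admissible maps $\alpha_n^\pm\simeq a_n^\pm r_{n+1}$. Form $K_n$ from them as in Section 7. The map $r_{n+1}$ and these homotopies induce a map $K_n\to D_n$. It sends the two halves to the two halves by homotopy equivalences, and it equals $r_{n+1}$ on the middle level. Let $b_n:K_n\to W_n$ be its composite with the equivalence $D_n\simeq W_n$. Choose an admissible map $\beta_n\simeq u_nb_n$. Since $u_n$ is a fibration, we may change $b_n$ by a homotopy so that $u_nb_n=\beta_n$.

Now the functors $\Phi_n$ are defined, and we have maps over $P_n$
$$\Phi_n(W_{n+1})\longrightarrow\Phi_n(P_{n+1})\longrightarrow W_n\xrightarrow{\ u_n\ }P_n .$$
The first is induced by $u_{n+1}$, and the second is the collapse onto $K_n$ followed by $b_n$. The composite of the first two is a homotopy equivalence by the gluing lemma, since $r_{n+1}u_{n+1}\simeq id$. Put
$$X_n=\Phi_0\cdots\Phi_{n-1}(P_n),\qquad V_n=\Phi_0\cdots\Phi_{n-1}(W_n).$$
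Applying $\Phi_0\cdots\Phi_{n-1}$ to the maps above, we obtain
$$V_{n+1}\longrightarrow X_{n+1}\longrightarrow V_n\longrightarrow X_n .$$
Here $X_{n+1}\to X_n$ is the bonding map of \eqref{eq:tower}, and $V_{n+1}\to V_n$ is a homotopy equivalence. By \ref{prop:cont}, for every CW complex $Y$ there are natural bijections
$$[E_0,Y]\cong\varinjlim[X_n,Y]\cong\varinjlim[V_n,Y]\cong[W,Y].$$
Thus $W$ has the shape of $E_0$, which is tame by \ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of \ref{thm:B}]
1)$\implies$2)$\implies$3) is clear. 3)$\implies$4) follows from \ref{thm:conv} and \ref{lem:tamehier}. 4)$\implies$1) is \ref{thm:real}.
\end{proof}

West \cite{We} proved that every compact ANR has the homotopy type of a compact polyhedron. Edwards and Geoghegan \cite{EG} realized nonzero Wall obstructions by compacta in shape, and Ferry \cite{F2} did so in homotopy type. In shape, the compacta can be taken strongly locally contractible.

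\begin{Cor}\label{cor:wall}
Every finitely dominated CW complex has the shape of a strongly locally contractible compactum. In particular, there is such a compactum which has the shape of a CW complex but not that of any compact polyhedron.
\end{Cor}

\begin{proof}
Compact polyhedra are locally contractible, so the first claim follows from \ref{thm:B}. For the second, take a finitely dominated complex with nonzero finiteness obstruction \cite{Wa}.
\end{proof}

Condition 3 of \ref{thm:B} involves domination by maps. We do not know whether shape morphisms suffice.

\begin{Problem}
Suppose a compactum is shape dominated by a locally contractible compactum. Does it have the shape of one?
\end{Problem}

The local contractions in \ref{thm:real} depend on a choice of vertex, and this choice cannot be made continuously. So our construction leaves the uniform version of \ref{prob:borsuk} untouched.

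\begin{Problem}
Is every locally equiconnected compactum movable?
\end{Problem}

\end{document}
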